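# Streaming verification of linear programs and matrix–vector products by comparing coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cormode, Mitzenmacher and Thaler proved two headline results on data streams with an untrusted helper. Linear programs, and hence totally unimodular graph problems, can be verified with constant memory and linear annotation. Matrix–vector products can be verified with an optimal tradeoff between annotation and memory. We give simpler proofs of both. Each protocol tests one univariate polynomial identity, whose meaning is read off from its coefficients. The matching lower bound is a direct count. We use no label-consistency check, interpolation, sum-check protocol or communication lower bound.

## 1. Model and results

We use the model of Cormode, Mitzenmacher and Thaler [CMT], a variant of that of Chakrabarti, Cormode and McGregor [CCM]. The input is a stream of additive updates, in any order, to the entries of some matrices and vectors. A known number $N$ bounds the dimensions and the stream length. Updates are integers of magnitude $N^{O(1)}$, and a *word* has $\Theta(\log N)$ bits.

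A randomized *verifier* reads the input once. It then reads, once, an *annotation* from a helper who knows the input but not the verifier's coins. An answer too long to store, such as $Ax$, is written out while the annotation is read, and is void if the verifier rejects.

A protocol is *valid* if:

- every input has an annotation that yields the correct answer with probability 1;
- every annotation without this property is rejected with probability at least $2/3$.

An $(h,v)$ *protocol* is a valid protocol with $O(h)$ words of annotation and $O(v)$ words of memory.

Throughout, $A$ is an $m\times n$ matrix with $|A|$ nonzero entries. Let $\Delta\ge1$ be the largest absolute value of a minor of $A$, counting the empty minor as 1.

**Theorem 1 (linear programs).** *The value of $\min\{c^{\mathsf T}x: Ax\le b\}$, possibly $\pm\infty$, has an $(|A|+(m+n)L,\ 1)$ protocol. Here $L\ge1$ bounds the number of words per coordinate of a duality certificate, as defined in Section 3. One can always take $L=O(1+\log_N\Delta)$. In particular:*

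1. *totally unimodular integer programs have an $(|A|+m+n,\ 1)$ protocol;*
2. *all linear programs have an $(mn,\ 1)$ protocol.*

**Theorem 2 (matrix–vector products).**

1. *For integers $1\le h,v\le n$ with $hv\ge n$, the product $Ax$ has an $(mh,v)$ protocol. In particular, it has an $(mn^\alpha,n^{1-\alpha})$ protocol for every $\alpha\in[0,1]$.*
2. *Every valid protocol for $Ax$ with at most $H$ bits of annotation and $V$ bits of memory satisfies $(H+2)V\ge mn/2-1$. Thus $HV=\Omega(mn)$ when $H\ge1$.*

### Previous results

Theorem numbers in [CMT] refer to its arXiv version.

Theorem 3.4 and Corollary 3.5 of [CMT] give an $(|A|,1)$ protocol for linear programs and totally unimodular graph problems. That proof counts every number as $O(1)$ words, which amounts to $L=O(1)$. It also absorbs one item per row and column into $|A|$, which amounts to $m+n=O(|A|)$. Under these conventions Theorem 1 is exactly their bound. Neither proof gives $O(|A|)$ words for sparse programs whose solutions need very long numbers.

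Theorem 3.7 of [CMT] is Theorem 2 with the lower bound $\Omega(\min(m,n)^2)$. Daruki, Thaler and Venkatasubramanian [DTV, Theorem 3.1] present the same method more compactly, extend it to matrix products, and observe that the lower bound is in fact $\Omega(mn)$.

These are the simplest earlier proofs I know. Later work obtains tradeoffs for specific graph problems, including matching [CGT] and maximum flow [Tra], and also relies on interpolation.

### What is new

The contribution is the proofs.

| Statement | Earlier proof | Proof here |
|---|---|---|
| Linear programs | Copy $x_j$ beside every entry of column $j$. Use claimed column counts and multiset fingerprints to show that the copies agree. Check the replayed data and each constraint. Repeat for the dual. | Send each coordinate once. Identity (1) checks the replay and all the equations together. |
| Product, upper bound | Interpolate the rows, evaluate the interpolants in the stream, and run $m$ sum-checks. Compress these with a second layer of fingerprints and analyze both layers. | Read $Ax$ from the coefficients of one polynomial, and test that polynomial at one point. |
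| Product, lower bound | Reduce from online Merlin–Arthur INDEX, whose hardness rests on the randomized one-way lower bound for INDEX. | Use a union bound and count matrices. |

The simpler protocol also gives more than the proof of [CMT, Theorem 3.4]. Its memory is $O(1)$ words however long the solution's coordinates are. So for dense programs the $(|A|,1)$ bound needs no assumption on the precision of the solution.

The ingredients have precedents:

- Checking a product through a random linear hash is due to Freivalds [Fre]. Cormode and Hickey [CH] apply this to replayed columns and rows to verify dense matrix products.
- Reading inner products from a convolution is classical. The exponent pattern in Section 4 is that of entangled polynomial codes [YMA]; see also MatDot codes [DFH+].
- Repetition followed by a union bound over annotations is the standard Merlin–Arthur argument, also used in [CCM]. We finish it by counting, using the perfect completeness that the model of [CMT] requires.

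The only outside results used are textbook ones: linear programming duality with Farkas' lemma, the Hoffman–Kruskal theorem, and Chebyshev's bound on primes.

## 2. Testing an identity

Both protocols use the standard fingerprint. Given a positive integer $K$, choose $p$ uniformly among the $6K$ smallest primes exceeding $6K$. Then choose $r$ uniformly in $\mathbb F_p$.

**Fact.** *If $F\in\mathbb Z[X]$ is nonzero, with degree at most $K$ and coefficients of magnitude at most $2^K$, then $\Pr[F(r)\equiv0 \pmod p]\le1/3$.*

*Proof.* A fixed nonzero coefficient has at most $K$ prime divisors, so $p$ divides it with probability at most $1/6$. Otherwise $F$ has at most $K<p/6$ roots modulo $p$. ∎

Our verifiers reject any annotation that is malformed or longer than a fixed polynomial in $N$. Hence some $K=N^{O(1)}$ covers every polynomial that can arise. By Chebyshev's bound $p=O(K\log K)$, so a residue takes $O(1)$ words.

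To *test* an identity is to compare its two sides at $r$ modulo $p$. A true identity always passes, and a false one passes with probability at most $1/3$. To prove validity it therefore suffices to show that some annotation satisfies the identity, and that every well-formed annotation satisfying it gives the correct answer.

## 3. Proof of Theorem 1

### Verifying a solution of a linear system

Suppose the stream defines an $R\times q$ integer matrix $M$, with columns $M_1,\dots,M_q$, and a vector $g\in\mathbb Z^R$. The helper wants to exhibit a rational solution of $Mz=g$.

Identify a vector $(w_0,\dots,w_{R-1})$ with the polynomial $\sum_i w_iX^i$, and put
$$T=g+\sum_{j=1}^q X^{jR}M_j .$$
During the stream the verifier maintains the single residue $T(r)$. An update $\delta$ to $M_{ij}$ adds $\delta r^{jR+i}$, where $g$ counts as column $0$.

For $j=1,\dots,q$, the helper sends a number $z_j$ and the nonzero entries of a vector $C_j\in\mathbb Z^R$. The verifier tests
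$$\sum_{j=1}^q\bigl(z_j+X^{jR}\bigr)\,C_j=T. \tag{1}$$

For each $j\ge1$, the terms of degrees $jR,\dots,jR+R-1$ in (1) say that $C_j=M_j$. The terms of degree below $R$ say that $\sum_j z_jC_j=g$. Therefore **(1) holds if and only if the $C_j$ are the columns of $M$ and $Mz=g$.**

The honest annotation consists of $z$ and $O(|M|+q)$ further words. The left side of (1) is a running sum, so $O(1)$ words of memory suffice.

This remains true when the $z_j$ are long fractions. Keep two residues $(U,D)$, initially $(-T(r),1)$. On reading $z_j=a/d$ with $d>0$, reduce $a$ and $d$ modulo $p$ digit by digit, accumulate $C_j(r)$, and set
$$(U,D)\leftarrow\bigl(dU+D\,(a+dr^{jR})\,C_j(r),\ \ dD\bigr).$$
Checking $U=0$ at the end is the test of (1) with denominators cleared.

### Linear programs as linear systems

Linear programming duality and Farkas' lemma [Sch, Chapter 7] say that each claim below holds if and only if its system has a rational solution with $s,s',y\ge0$. We call such a solution a *duality certificate*.

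| Claim | System |
|---|---|
| The optimum is $u$ | $Ax+s=b,\quad A^{\mathsf T}y=-c,\quad c^{\mathsf T}x-u=0,\quad b^{\mathsf T}y+u=0$ |
| The program is infeasible | $A^{\mathsf T}y=0,\quad b^{\mathsf T}y=-1$ |
| The program is unbounded | $Ax+s=b,\quad Ax'+s'=0,\quad c^{\mathsf T}x'=-1$ |

Treat $u$ as one of the unknowns. Each system then has the form $Mz=g$, with $O(m+n)$ rows and columns and $O(|A|+m+n)$ nonzero entries. An input update changes at most two entries of each system, and the verifier inserts the constant entries itself.

The verifier maintains $T(r)$ for all three systems. The helper names one and exhibits a certificate as above. The verifier checks the sign conditions as the coordinates pass, tests (1), and outputs $u$, $+\infty$ or $-\infty$ accordingly. This is a valid protocol with $O(1)$ words of memory and $O(|A|+(m+n)L)$ words of annotation.

### The size of a certificate

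It remains to bound $L$, which is the usual application of Cramer's rule. Take a certificate of minimal support. The columns of $M$ on its support are independent. Otherwise we could move along a dependence until a coordinate first vanishes, preserving the sign conditions. So each nonzero coordinate is, up to sign, a ratio of minors of $[M\mid g]$, with a common denominator.

Deleting at most two rows and two columns from $[M\mid g]$ leaves one of
$$\operatorname{diag}([A\ I],A^{\mathsf T}),\qquad A^{\mathsf T},\qquad \operatorname{diag}([A\ I],[A\ I]).$$
The minors of these matrices have magnitude at most $\Delta^2$. Expanding along the deleted rows and columns bounds the minors of $[M\mid g]$ by $\Delta^2N^{O(1)}$. Hence we can take $L=O(1+\log_N\Delta)$.

If $A$ is totally unimodular, then $\Delta=1$ and $L=O(1)$. By the Hoffman–Kruskal theorem [Sch, Chapter 19], for integral $b$ the polyhedron $\{x:Ax\le b\}$ is then the convex hull of its integer points. The integer and linear programs thus have the same value, which proves item 1.

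For every $A$ we have $\Delta\le N^{O(\min(m,n))}$. So $(m+n)L=O(mn)$, which proves item 2. ∎

**Graph problems.** If the entries of $A,b,c$ are linear functions of the nodes and edges of a graph, the verifier translates each arriving edge into updates to those entries. This gives [CMT, Corollary 3.5]. It covers shortest $s$–$t$ path, maximum flow, minimum $s$–$t$ cut and minimum-weight bipartite perfect matching, whose standard totally unimodular formulations have linear size.

## 4. Proof of Theorem 2

### The protocol

Pad $A$ and $x$ with zeros to $hv$ columns and coordinates. Index these by pairs $(k,\ell)$ with $0\le k<h$ and $1\le\ell\le v$, and index the rows by $1\le i\le m$. Define
$$P_\ell=\sum_{i,k}A_{i,(k,\ell)}X^{ih-k},\qquad Q_\ell=\sum_k x_{(k,\ell)}X^k,\qquad S=\sum_{\ell=1}^vP_\ell Q_\ell .$$

The product $A_{i,(k,\ell)}\,x_{(k',\ell)}$ occurs in $S$ with exponent $ih+k'-k$. Since $|k'-k|<h$, this exponent is a multiple of $h$ exactly when $k=k'$. Therefore **the coefficient of $X^{ih}$ in $S$ is $(Ax)_i$.**

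The verifier maintains the $2v$ residues $P_\ell(r)$ and $Q_\ell(r)$. Each update adds one term to one of them. The helper lists, in order, the coefficients of an integer polynomial $\widehat S$ of degree below $(m+1)h$. The verifier outputs the coefficients of $X^h,X^{2h},\dots,X^{mh}$ as they pass, accumulates $\widehat S(r)$, and tests
$$\widehat S=\sum_{\ell=1}^vP_\ell Q_\ell. \tag{2}$$

The identity holds exactly when $\widehat S=S$, and then the output is $Ax$. So the protocol is valid. Each coefficient of $S$ has magnitude $N^{O(1)}$, so the annotation has $O(mh)$ words. The memory is $O(v)$ words. Taking $h=\lceil n^\alpha\rceil$ and $v=\lceil n^{1-\alpha}\rceil$ completes item 1.

### The lower bound

Consider the inputs $(A,e_j)$ in which a matrix $A\in\{\pm1\}^{m\times n}$ arrives first, in a fixed order, followed by the unit vector $e_j$. The answer is column $j$ of $A$.

Run $t=H+2$ copies of the verifier with independent random strings. Call column $j$ of $A$ *bad* if some annotation of at most $H$ bits makes all $t$ copies accept a wrong answer on $(A,e_j)$. By a union bound over annotations, this has probability at most $2^{H+1}3^{-t}<1/4$.

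Call $A$ *good* if it has at most $n/2$ bad columns. By Markov's inequality, each $A$ is good with probability at least $1/2$. The honest annotations all succeed with probability 1. We can therefore fix the random strings so that they all succeed and at least $2^{mn-1}$ matrices are good.

Group the matrices by the $t$ memory states reached just after the matrix is read. There are at most $2^{tV}$ groups. Suppose $A$ and $A'$ lie in the same group and differ in column $j$. Then the honest annotation for $(A',e_j)$ makes every copy accept $A'e_j$ on input $(A,e_j)$, so column $j$ of $A$ is bad.

Thus all matrices in the group of $A$ agree with $A$ outside its bad columns. A group containing a good matrix therefore has at most $2^{mn/2}$ members. Counting the good matrices gives
$$2^{mn-1}\le 2^{tV}\cdot2^{mn/2},$$
that is, $(H+2)V\ge mn/2-1$. ∎

### The tradeoff for dense linear programs

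Corollary 3.8 of [CMT] follows too. Suppose a certificate has the form $w/d$, where the integer $d>0$ and the entries of the integer vector $w$ take $O(1)$ words each. By Section 3, this holds whenever $\Delta=N^{O(1)}$.

The verifier runs the product protocol on $[M\mid -g]$ for each of the three systems. The helper names one system and supplies the vector $(w,d)$, followed by $\widehat S$. The verifier checks the signs, checks that every coordinate of the product is zero, and tests (2). This is an $\bigl((m+n)^{1+\alpha},(m+n)^{1-\alpha}\bigr)$ protocol.
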